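\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\va}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\LL}{\tilde{L}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\curl}{curl}

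\begin{document}

\title[The Thin Obstacle Problem with Dini Coefficients]{Sharp Moduli of Continuity for the Thin Obstacle Problem with Dini Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the thin obstacle problem with data having an arbitrary concave modulus of continuity $\omega$. We find the best modulus of continuity of the gradient of solutions and of the normal to the regular free boundary. The condition $\int_0^1\omega(s)s^{-3/2}ds<\infty$ is necessary and sufficient both for the $C^{1,1/2}$ regularity of all solutions and for the $C^1$ regularity of all regular free boundaries. For $C^{0,\alpha}$ coefficients and $C^{1,\alpha}$ obstacles with $\alpha>1/2$, the regular free boundary is $C^{1,\alpha-1/2}$. For the Signorini problem with zero obstacle it is $C^{1,\alpha}$ for every $\alpha\in(0,1)$. Examples show that the estimates are sharp for every $\omega$.
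\end{abstract}

\subjclass[2020]{Primary 35R35}
\keywords{Variable coefficient Signorini problem, Dini condition, optimal regularity, free boundary regularity, linearization}

\maketitle

\section{Introduction}

\subsection{Problem and Setting}
In this article we determine how much regularity a solution of the \emph{thin obstacle problem} and its \emph{regular free boundary} inherit from the data.

Let $n\geq1$ and write $x=(x',x_{n+1})=(x'',x_n,x_{n+1})\in\R^{n+1}$. We set $B_r^\pm:=B_r\cap\{\pm x_{n+1}>0\}$ and $B_r':=B_r\cap\{x_{n+1}=0\}$. We treat the \emph{interior problem}, where $\Omega=B_1$, together with the \emph{boundary} or \emph{Signorini problem}, where $\Omega=B_1^+$. In the second case statements about $B_r^\pm$ refer to $B_r^+$ only.

Let $A$ be a symmetric matrix field on $\Omega$ with $\lambda I\leq A\leq\lambda^{-1}I$, and let $g$ be a bounded vector field. A function $w\in W^{1,2}(\Omega)$ with $w\geq0$ on $B_1'$ is a \emph{solution} if
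\begin{equation}\label{eq:vi}
\int_\Omega(A\nabla w+g)\cdot\nabla\va\,dx\geq0
\end{equation}
for all $\va\in W^{1,2}(\Omega)$ that vanish near $\p B_1$ and satisfy $w+\va\geq0$ on $B_1'$. In the regularity estimates we divide $w$ and $g$ by a constant so that
\begin{equation}\label{eq:norm}
\|w\|_{L^2(\Omega)}+\|g\|_{L^\infty(\Omega)}\leq1.
\end{equation}

A \emph{modulus} is a continuous, nondecreasing, concave function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{Dini} if $\int_0^1\omega(s)\frac{ds}s<\infty$. We write $F\in C^{0,\omega}$ if $|F(x)-F(y)|\leq C\omega(|x-y|)$. A problem with $C^{0,\omega}$ coefficients and a $C^{1,\omega}$ obstacle on a $C^{1,\omega}$ hypersurface takes the form \eqref{eq:vi} with $A,g\in C^{0,\omega}$, once the hypersurface is flattened and the obstacle is subtracted.

Our gradient estimate only involves the mean oscillation of the data. Let $\|F\|_{\LL(D)}:=|D|^{-1/2}\|F\|_{L^2(D)}$ and $\Omega_r(x):=\Omega\cap B_r(x)$, and let $(F)_{x,r}$ be the mean of $F$ over $\Omega_r(x)$. For $x\in\overline\Omega$ we define
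\[
\omega_x(r):=\|A-(A)_{x,r}\|_{\LL(\Omega_r(x))}+\|g-(g)_{x,r}\|_{\LL(\Omega_r(x))},
\]
and we consider the condition
\begin{equation}\label{D}\tag{D}
\varpi(r):=\sup_{x\in\overline\Omega}\int_0^r\omega_x(s)\frac{ds}{s}\rightarrow0\quad\text{as }r\rightarrow0.
\end{equation}

The \emph{free boundary} $\Gamma_w$ is the relative boundary of $\{x\in B_1':w(x)>0\}$ in $B_1'$. We call $x_0\in\Gamma_w$ \emph{regular} if
\[
\limsup_{r\rightarrow0}\ r^{-3/2}\sup_{B_r'(x_0)}w>0.
\]

\subsection{Main results and ideas}
Our first result is a pointwise estimate for the oscillation of the gradient.

\begin{thm}\label{thm:grad}
Let $w$ solve the interior or the boundary problem, and assume \eqref{eq:norm} and \eqref{D}. Then $\nabla w$ is uniformly continuous on each of $B_{1/2}^\pm$. For $x,y$ in the same half ball and $r=|x-y|$ we have $|\nabla w(x)|\leq C$ and
\[
|\nabla w(x)-\nabla w(y)|\leq C\big(\sigma_x(r)+\sigma_y(r)\big),
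\]
where $C=C(n,\lambda,\varpi)$ and
\[
\sigma_x(r):=r^{1/2}+\int_0^r\frac{\omega_x(s)}{s}ds+r^{1/2}\int_r^1\frac{\omega_x(s)}{s^{3/2}}ds.
\]
\end{thm}

\begin{cor}\label{cor:main}
Let $w$ solve the interior or the boundary problem.
\begin{itemize}
\item[(i)] If $A,g\in C^{0,\omega}$ for a Dini modulus $\omega$, then on $B_{1/2}^\pm$ the gradient of $w$ has modulus of continuity $C\sigma$, where
\[
\sigma(r):=\int_0^r\frac{\omega(s)}{s}ds+r^{1/2}\int_r^1\frac{\omega(s)}{s^{3/2}}ds.
\]
\item[(ii)] If $\sup_x\int_0^1\omega_x(s)s^{-3/2}ds<\infty$, then $w\in C^{1,1/2}(B^\pm_{1/2})$. This applies if $\nabla A$ and $\nabla g$ lie in the Lorentz space $L^{2(n+1),1}(\Omega)$. It also applies if $A,g\in C^{0,\omega}$ and
\begin{equation}\label{Dh}\tag{D$_{1/2}$}
\int_0^1\frac{\omega(s)}{s^{3/2}}ds<\infty.
\end{equation}
\end{itemize}
\end{cor}

For $\omega(r)=r^\alpha$ with $\alpha\neq1/2$, part (i) is the $C^{1,\min\{\alpha,1/2\}}$ theorem of R\"uland and Shi \cite[Theorem 1]{RS17}. For $\alpha=1/2$ their theorem gives $C^{1,\beta}$ for all $\beta<1/2$. They also point out the growth bound $r^{3/2}|\ln r|$ at free boundary points, with an example attaining it. Part (i) gives the corresponding modulus $r^{1/2}|\ln r|$ and resolves the whole transition at this threshold. For instance, if $\omega(r)=r^{1/2}|\ln r|^{-\beta}$ near zero, then $\sigma(r)\leq Cr^{1/2}$ exactly when $\beta>1$. The Lorentz condition is the endpoint of the range $W^{1,p}$, $p>2(n+1)$, which \cite{RS17} covers through Morrey's embedding.

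The second result concerns the free boundary.

\begin{thm}\label{thm:fb}
Let $n\geq2$, let $\omega$ be a modulus, and assume one of the following.
\begin{itemize}
\item[(i)] The function $w$ solves the interior or the boundary problem, $A,g\in C^{0,\omega}$, and \eqref{Dh} holds. In this case let
\[
\tau(r):=\int_0^r\frac{\omega(s)}{s^{3/2}}ds.
\]
\item[(ii)] The function $w$ solves the boundary problem, $g=0$, $A\in C^{0,\omega}$, and $\omega$ is Dini. In this case let
\[
\tau(r):=\int_0^r\frac{\omega(s)}{s}ds+r\int_r^1\frac{\omega(s)}{s^2}ds.
\]
\end{itemize}
Then the regular points form a relatively open subset of $\Gamma_w$. Near each of them, after a rotation in $x'$, the set $\Gamma_w$ is the graph $\{x_n=f(x'')\}$ of a $C^1$ function with
\[
|\nabla f(x'')-\nabla f(y'')|\leq C\tau(|x''-y''|).
\]
In particular, for $\omega(r)=r^\alpha$ the regular free boundary is $C^{1,\alpha-1/2}$ in case (i) with $\alpha\in(1/2,1]$, and $C^{1,\alpha}$ in case (ii) with $\alpha\in(0,1)$.
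\end{thm}

For H\"older data, the earlier results that we know of give $C^{1,\gamma}$ regularity for an unspecified $\gamma>0$. See \cite[Theorem 2]{RS17} for case (i), and \cite{RS17}, \cite{JPS} for case (ii). The points treated in \cite[Theorem 2]{RS17} are regular in our sense (Remark \ref{rmk:regular}). For Lipschitz coefficients, case (ii) gives a log-Lipschitz normal, which sharpens the $C^{1,1-}$ regularity in \cite[Theorem 1(i)]{KRSb}.

Finally, none of the moduli $\sigma$, $\tau$ can be improved, and none of the integral conditions on $\omega$ can be relaxed.

\begin{thm}\label{thm:sharp}
Let $\omega$ be any modulus.
\begin{itemize}
\item[(i)] For $n=1$ there is a solution of the interior problem with $A=I$ and $g\in C^{0,\omega}$ with the following property. If $\omega$ is not Dini, then $\nabla w$ is unbounded near the origin. Otherwise $|\nabla w(re_1)-\nabla w(0)|\geq\sigma(r)/3$ for $r\in(0,1)$.
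\item[(ii)] For $n=2$ there is a solution of the interior problem with $A=I$ and $g\in C^{0,\omega}$ for which the origin is a regular point and the following holds. If \eqref{Dh} fails, then $\Gamma_w$ winds infinitely often around the origin. Otherwise $\osc_{[-r,r]}f'\geq c\int_0^r\omega(s)s^{-3/2}ds$ for small $r$.
\item[(iii)] For $n=2$ there are two solutions of boundary problems with $g=0$ and $A\in C^{0,\omega}$ for which the origin is a regular point and the following holds. If $\omega$ is not Dini, the first free boundary winds infinitely often around the origin. Otherwise, for small $r$, $\osc_{[-r,r]}f'$ is at least $c\int_0^r\omega(s)s^{-1}ds$ for the first solution and at least $cr\int_r^1\omega(s)s^{-2}ds$ for the second.
\end{itemize}
Here $f$ is the function from Theorem \ref{thm:fb}.
\end{thm}

The examples extend to higher dimensions by adding variables.

We now describe the proofs. A Campanato iteration around the constant coefficient problem loses a constant factor at each step, so it only reaches exponents below $1/2$. To avoid this loss we track the distance of $r^{-3/2}u(r\cdot)$ to the cone $\cE$ of $3/2$-homogeneous solutions. Here $u$ is the even part of $w$ after freezing the coefficients. For an exact solution, this distance is smaller at any given scale than at some comparable larger or smaller scale (Lemma \ref{lem:three}). This holds whether or not the solution is close to $\cE$, and whether or not the center is a free boundary point. A maximum principle in the scale variable then makes the distance summable. The outcome is an inequality for arbitrary $L^2$ functions (Proposition \ref{prop:key}), from which Theorem \ref{thm:grad} follows. Near a nonzero element of $\cE$, a linearization with a superlinear error bound gives the exact rate of convergence (Proposition \ref{prop:conv}), and this leads to Theorem \ref{thm:fb}.

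\subsection{Background}
For the Laplacian, $C^{1,1/2}$ regularity is due to Athanasopoulos and Caffarelli \cite{AC04}, and the $C^{1,\gamma}$ regularity of the regular set to Athanasopoulos, Caffarelli and Salsa \cite{ACS08}. Coefficients with at least one weak derivative were treated in \cite{Gu09}, \cite{GS14}, \cite{GPS16}, \cite{KRSa}. In that setting Koch, R\"uland and Shi \cite{KRSb} obtained explicit free boundary exponents: $1-\frac{n+1}p$ for $W^{1,p}$ coefficients, and $\frac12-\frac{n+1}p$ in the presence of an $L^p$ right hand side. They also proved higher regularity; see also \cite{Zh23}. Theorem \ref{thm:fb} shows that the H\"older continuity given by Morrey's embedding is all that these two exponents require.

H\"older coefficients were treated by R\"uland and Shi \cite{RS17}, who combined the linearization method of Andersson \cite{An16} with the epiperimetric inequality of \cite{FS16}, \cite{GPS16}. Jeon, Petrosyan and Smit Vega Garcia \cite{JPS} studied almost minimizers with $C^{0,\alpha}$ coefficients and zero obstacle, and analyzed their free boundaries under a quasisymmetry assumption. Recently Spadaro \cite{Sp26} proved $C^{1,1/2}$ regularity, and $C^{1,\gamma}$ regularity of the regular set, for quasilinear variational problems with $C^{1,1}$ obstacles. Dini conditions have been studied for the classical obstacle problem by Blank \cite{Bl01}, who also constructed spiraling free boundaries, and by Monneau \cite{Mo09}. For harmonic functions in slit domains they appear in \cite{DHMT}.

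Several of our tools come from earlier work. Projecting onto $\cE$ and linearizing is the method of \cite{An16} and \cite{RS17}. Lemma \ref{lem:three} is a three-annulus lemma in the spirit of Simon \cite{Si83}. The splitting into even and odd parts after freezing the coefficients is used in \cite{JPS} and \cite{Sp26}, and \cite[Section 3]{Sp26} contains a uniform excess decay related to Lemma \ref{lem:affine}. The Lipschitz bound follows the linear theory \cite{Li17}, \cite{DK17}, and the pointwise form of Theorem \ref{thm:grad} is modeled on \cite{KM12}. The example in Theorem \ref{thm:sharp}(i) generalizes the logarithmic example of \cite{RS17}.

\subsection{Outline}
Section \ref{sec:const} deals with the Laplacian. In Section \ref{sec:opt} we prove Theorem \ref{thm:grad} and Corollary \ref{cor:main}, and in Section \ref{sec:fb} we prove Theorem \ref{thm:fb}. The examples are constructed in Section \ref{sec:ex}. The Appendix recalls the classification of solutions to the linearized problem.

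\section{The Constant Coefficient Problem}\label{sec:const}

In this section we recall the known facts about the Signorini problem for the Laplacian that we need. We then derive two estimates from them by compactness (Lemmas \ref{lem:affine} and \ref{lem:three}). Throughout the article we abbreviate
\[
\|u\|:=\|u\|_{L^2(B_1^+)},\qquad u_r(x):=r^{-3/2}u(rx),\qquad\br{r}:=\max\{r,1/r\}.
\]
Distances between functions are taken with respect to $\|\cdot\|$.

\subsection{Known results and notation}
Let $\cS_R$ be the set of $v\in L^2(B_R^+)\cap C^1(B_R^+\cup B_R')$ with
\[
\Delta v=0\ \text{ in }B_R^+,\qquad v\geq0,\quad\p_{n+1}v\leq0,\quad v\,\p_{n+1}v=0\ \text{ on }B_R',
\]
and let $\cS:=\cS_1$. Let $\cA$ be the space of affine functions, and set
\[
\cE:=\{h^\nu:\nu\in\R^n\},\qquad h^\nu(x):=\Ree(\nu\cdot x'+i|\nu||x_{n+1}|)^{3/2}.
\]
We write $h:=h^{e_n}$ and $h_*:=\Ree(x_n+i|x_{n+1}|)^{1/2}$. We use the following results of \cite{AC04}, \cite{ACS08}; see also \cite[Chapter 9]{PSU}.
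\begin{itemize}
\item[(F1)] Solutions of the boundary problem with $A=I$ and $g=0$ belong to $\cS$. Every $v\in\cS$ satisfies $\|v\|_{C^{1,1/2}(B_t^+)}\leq C(n,t)\|v\|$ for $t<1$.
\item[(F2)] For $v\in\cS_R\setminus\{0\}$ let $H(r):=r^{-n}\int_{\p B_r\cap\{x_{n+1}>0\}}v^2$. The frequency $\cF(r):=rH'(r)/(2H(r))$ is nondecreasing. If it equals a constant $\kappa$, then $v$ is $\kappa$-homogeneous. A nonzero homogeneous solution with degree in $(1,2)$ belongs to $\cE$.
\end{itemize}
The monotonicity in (F2) only uses that $v\,\p_{n+1}v$ and $\nabla'v\,\p_{n+1}v$ vanish on $B_R'$, so the origin need not be a free boundary point.

For $v,\tilde v\in\cS$ we have $(v-\tilde v)\p_{n+1}(v-\tilde v)\geq0$ on $B_1'$. This gives the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\|v-\tilde v\|_{W^{1,2}(B_{1/2}^+)}\leq C\|v-\tilde v\|.
\end{equation}

The map $\nu\mapsto h^\nu\in L^2(B_1^+)$ is injective, satisfies $\|h^\nu\|=|\nu|^{3/2}\|h\|$, and is a $C^{1,1/2}$ immersion away from $\nu=0$. Hence $\cE$ is a closed cone and $\cE\setminus\{0\}$ is a $C^{1,1/2}$ submanifold. Its tangent space at $ch$, $c>0$, is
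\[
\cT:=\operatorname{span}\{h,\,x_1h_*,\dots,\,x_{n-1}h_*\}.
\]
In particular,
\begin{equation}\label{eq:tangent}
|\dist(h+\psi,\cE)-\dist(\psi,\cT)|\leq C\|\psi\|^{3/2}\quad\text{for all }\psi\in L^2(B_1^+).
\end{equation}

The linearization of the Signorini problem at $h$ is the mixed problem
\begin{equation}\label{eq:lin}
\begin{split}
\Delta\psi&=0\ \text{ in }\{x_{n+1}>0\},\\
\psi&=0\ \text{ on }\{x_{n+1}=0,\ x_n<0\},\\
\p_{n+1}\psi&=0\ \text{ on }\{x_{n+1}=0,\ x_n>0\},
\end{split}
\end{equation}
which we understand in the weak $W^{1,2}$ sense. The next lemma is known (see \cite[Lemma 6.2]{An16} and \cite{RS17}). We recall its proof in the Appendix.

\begin{lem}[Linear classification]\label{lem:class}
Every solution $\psi\in W^{1,2}(B_1^+)$ of \eqref{eq:lin} is a sum $\sum_{j\geq0}q_j$, convergent in $L^2(B_1^+)$, where $q_j$ is a $(j+\frac12)$-homogeneous solution. Homogeneous solutions of different degrees are orthogonal in $L^2(B_1^+)$, and those of degree $3/2$ form the space $\cT$.
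\end{lem}

For the nonlinear problem we need the following standard consequence of (F2).

\begin{lem}[Liouville]\label{lem:liouville}
Let $\mu\in(0,1/2)$. If $v\in\cS_R$ for all $R$ and $\|v_r\|\leq C\br r^\mu$ for all $r>0$, then $v\in\cE$.
\end{lem}

\begin{proof}
Let $v\neq0$. The growth bound and the monotonicity of $\cF$ force $|\cF-3/2|\leq\mu$ on $(0,\infty)$. By (F1), the functions $v(r\cdot)/H(r)^{1/2}$ then converge along suitable sequences $r\rightarrow0$ and $r\rightarrow\infty$ to nonzero global solutions. These have the constant frequencies $\cF(0+)$ and $\cF(\infty)$, which lie in $(1,2)$ and hence equal $3/2$. Thus $\cF\equiv3/2$ and $v\in\cE$.
\end{proof}

\begin{defi}[Distances]\label{defi:dist}
For $u\in L^2(B_R^+)$ and $0<r\leq R$ let
\begin{align*}
N(r)&:=\|u_r\|,& M(r)&:=\dist(u_r,\cA),\\
E(r)&:=\dist(u_r,\cE),&\eta(r)&:=\dist(u_r,\cS),
\end{align*}
and let $\pi(r)\in\cE$ be a nearest point to $u_r$.
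\end{defi}

The infimum defining $\eta$ is attained by (F1). We have $\eta\leq E\leq N$ and $M\leq N$. The classes $\{0\},\cA,\cE,\cS$ are preserved by $v\mapsto v_s$ for $s\leq1$. Hence each $F\in\{N,M,E,\eta\}$ satisfies
\begin{equation}\label{eq:doubling}
F(s)\leq(r/s)^{\frac{n+4}2}F(r)\ \text{ for }s\leq r,\qquad\text{and so}\qquad F(r)\leq C\int_r^{2r}F(s)\frac{ds}s.
\end{equation}
For $s\in[t/2,t]$ both $\|u_s-\pi(t)\|$ and $\|\pi(s)-\pi(t)\|$ are at most $CE(t)$. Summing over dyadic radii, we obtain for $r\leq t$
\begin{equation}\label{eq:chain}
\|u_r-\pi(t)\|+\|\pi(r)-\pi(t)\|\leq C\sum_{i\geq0,\ 2^{-i}t\geq r}E(2^{-i}t)\leq C\Big(E(t)+\int_r^tE(s)\frac{ds}s\Big).
\end{equation}

\subsection{Two compactness lemmas}
Subtracting an affine function does not preserve $\cS$. Nevertheless, (F1) holds modulo affine functions.

\begin{lem}[Affine approximation]\label{lem:affine}
There are constants $K_0,C$, depending only on $n$, with the following properties.
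\begin{itemize}
\item[(i)] If $v\in L^2(B_1^+)$ is harmonic, and $v=0$ on $B_{1/2}'$ or $\p_{n+1}v=0$ on $B_{1/2}'$, then $\|D^2v\|_{L^\infty(B_{1/4}^+)}\leq C\dist(v,\cA)$.
\item[(ii)] If $v\in\cS$ and $\|v\|>K_0\dist(v,\cA)$, then $v$ satisfies the assumption of (i).
\item[(iii)] Every $v\in\cS$ satisfies $[\nabla v]_{C^{0,1/2}(B_{1/4}^+)}\leq C\dist(v,\cA)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) In this step norms are taken in $L^2(B_{1/2}^+)$. Let $X$ be the closed subspace of functions whose odd (respectively even) reflection is harmonic in $B_{1/2}$, so that $v\in X$. Write a given $\ell\in\cA$ as $\ell_1+\ell_2$, where $\ell_1\in X$ and $\ell_2$ has the opposite parity in $x_{n+1}$. The affine functions of the opposite parity form a finite dimensional space that meets $X$ only in $0$. Hence
\[
\|\ell_2\|_{L^2}\leq C\inf_{\xi\in X}\|\ell_2-\xi\|_{L^2}\leq C\|\ell_2-(v-\ell_1)\|_{L^2}=C\|v-\ell\|_{L^2}.
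\]
So $\|v-\ell_1\|_{L^2}\leq C\|v-\ell\|_{L^2}$, and interior estimates for the reflection of $v-\ell_1$ give the claim.

(ii) Otherwise there are $v^j\in\cS$ with $\|v^j\|=1$ and $\dist(v^j,\cA)\rightarrow0$ that violate the assumption of (i). By (F1), a subsequence converges in $L^2(B_1^+)$ and in $C^1(\overline{B_{1/2}^+})$ to some $\ell\in\cA\cap\cS$ with $\|\ell\|=1$. If $\p_{n+1}\ell<0$, then for large $j$ we have $\p_{n+1}v^j<0$, and hence $v^j=0$, on $B_{1/2}'$. If $\p_{n+1}\ell=0$, then $\ell>0$ on $\overline{B_{1/2}'}$, and hence $\p_{n+1}v^j=0$ there for large $j$. Both cases are contradictory.

(iii) Use (F1) if $\|v\|\leq K_0\dist(v,\cA)$, and use (i) and (ii) otherwise.
\end{proof}

\begin{lem}[Three scales]\label{lem:three}
For $\mu\in(0,1/2)$ there is $R=R(n,\mu)\geq2$ such that every $v\in\cS_R$ satisfies
\[
\dist(v,\cE)\leq\frac12\sup_{1/R\leq s\leq R}\br s^{-\mu}\dist(v_s,\cE).
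\]
\end{lem}

\begin{proof}
Otherwise there are $v^j\in\cS_j$ with $\dist(v^j,\cE)=1$ and $\dist(v^j_s,\cE)\leq2\br s^\mu$ for $s\in[1/j,j]$. Let $p^j\in\cE$ be nearest to $v^j$, and let $\psi^j:=v^j-p^j$. By \eqref{eq:chain},
\begin{equation}\label{eq:growthpsi}
\|\psi^j\|=1,\qquad\|\psi^j_s\|\leq C\br s^\mu\quad\text{for }s\in[1/j,j].
\end{equation}
After passing to a subsequence, one of two cases occurs.

\emph{Case 1: $\|p^j\|$ is bounded.} By (F1), a subsequence of $v^j$ converges locally in $C^1$ to a global solution $v$ with $\|v_s\|\leq C\br s^\mu$ and $\dist(v,\cE)=1$. This contradicts Lemma \ref{lem:liouville}.

\emph{Case 2: $\|p^j\|\rightarrow\infty$.} After orthogonal changes of the variable $x'$ we have $p^j=c_jh$ with $c_j\rightarrow\infty$. The minimality of $p^j$ gives $\psi^j\perp\cT$. By \eqref{eq:cacc} and \eqref{eq:growthpsi}, a subsequence of $\psi^j$ converges on every half ball, weakly in $W^{1,2}$ and strongly in $L^2$. The limit $\psi$ satisfies $\|\psi\|=1$, $\psi\perp\cT$, and $\|\psi_s\|\leq C\br s^\mu$ for all $s>0$.

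By (F1), $v^j/c_j\rightarrow h$ locally in $C^1$. On a compact subset of $\{x_{n+1}=0,\,x_n<0\}$ we thus have $\p_{n+1}v^j<0$, and so $\psi^j=0$, for large $j$. On a compact subset of $\{x_{n+1}=0,\,x_n>0\}$ we have $v^j>0$, and so $\p_{n+1}\psi^j=0$, for large $j$. Hence $\psi$ satisfies the Dirichlet condition in \eqref{eq:lin}. Moreover, $\int\nabla\psi\cdot\nabla\va=0$ for every $\va\in W^{1,2}$ with bounded support whose trace vanishes on $\{x_n<t\}$ for some $t>0$. Translating $\va$ extends this to $t=0$. So $\psi$ solves \eqref{eq:lin} in the half space.

Lemma \ref{lem:class}, applied on each half ball, gives $\|\psi_s\|^2=\sum_js^{2(j-1)}\|q_j\|^2$ for all $s>0$. The growth bound leaves only the term $j=1$. Thus $\psi\in\cT$, which contradicts $\psi\perp\cT$ and $\|\psi\|=1$.
\end{proof}

\section{Optimal Regularity}\label{sec:opt}

In this section we prove Theorem \ref{thm:grad}. The main estimate is derived in Section \ref{subsec:abstract} and involves no equation. In Section \ref{subsec:freeze} we connect it to \eqref{eq:vi} and prove a Lipschitz bound. Section \ref{subsec:modulus} concludes the argument.

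\subsection{Functions that are close to solutions at every scale}\label{subsec:abstract}
Let $u\in L^2(B_1^+)$ be arbitrary. We use the notation of Definition \ref{defi:dist}.

\begin{lem}\label{lem:weighted}
For $\mu\in(0,1/2)$ and $0<\rho\leq r\leq1$,
\[
E(r)\leq C(n,\mu)\Big(r^\mu E(1)+\Big(\frac\rho r\Big)^\mu E(\rho)+\int_\rho^1\br{s/r}^{-\mu}\eta(s)\frac{ds}s\Big).
\]
\end{lem}

\begin{proof}
Let $R$ be as in Lemma \ref{lem:three} and let $s\leq1/(2R)$. There is $v\in\cS_R$ with $\|u_s-v\|_{L^2(B_R^+)}\leq C\eta(Rs)$. Lemma \ref{lem:three} for $v$, together with \eqref{eq:doubling}, gives
\begin{equation}\label{eq:three_u}
E(s)\leq\frac12\sup_{s/R\leq t\leq Rs}\br{t/s}^{-\mu}E(t)+C\int_{Rs}^{2Rs}\eta(t)\frac{dt}t.
\end{equation}
Let $X:=\sup_{\rho/R\leq s\leq1}\br{s/r}^{-\mu}E(s)$, which is finite and at least $E(r)$. By \eqref{eq:doubling}, the radii $s\leq\rho$ contribute at most $C(\rho/r)^\mu E(\rho)$ to this supremum, and the radii $s\geq1/(2R)$ contribute at most $Cr^\mu E(1)$. For the other radii, \eqref{eq:three_u} and $\br{t/r}\leq\br{t/s}\br{s/r}$ give
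\[
\br{s/r}^{-\mu}E(s)\leq\frac12X+C\int_\rho^1\br{t/r}^{-\mu}\eta(t)\frac{dt}t.
\]
Absorbing $X/2$ proves the claim.
\end{proof}

We take $\mu=1/4$ and insert the lemma into \eqref{eq:chain} with $t=1$. Since $\|\pi(1)\|\leq2N(1)$, this yields
\begin{equation}\label{eq:Nbound}
N(r)\leq C\Big(N(1)+\int_\rho^1\eta(s)\frac{ds}s\Big)+C\Big(\frac\rho r\Big)^{1/4}N(\rho),\qquad0<\rho\leq r\leq1.
\end{equation}
The last term is needed, as $u\equiv1$ shows. It disappears if we measure $u$ modulo affine functions.

\begin{prop}[Main estimate]\label{prop:key}
For every $u\in L^2(B_1^+)$ and $\rho\in(0,1]$,
\[
M(\rho)\leq C(n)\Big(N(1)+\int_\rho^1\eta(s)\frac{ds}s\Big).
\]
\end{prop}

\begin{proof}
Denote the bracket by $S$. By \eqref{eq:doubling}, $\eta(r)\leq CS$ for all $r\in[\rho,1]$. Call $r\in[\rho,1]$ \emph{active} if $N(r)\leq K_0M(r)+(K_0+1)\eta(r)$.

Let $v\in\cS$ be nearest to $u_r$. If $r$ is not active, then $\|v\|>K_0\dist(v,\cA)$. So Lemma \ref{lem:affine} and Taylor's formula for $v$ give, for $\theta\in(0,1/4]$,
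\begin{align}
M(\theta r)&\leq CM(r)+C_\theta S&&\text{for all }r\in[\rho,1],\label{eq:M1}\\
M(\theta r)&\leq C\theta^{1/2}M(r)+C_\theta S&&\text{if $r$ is not active}.\label{eq:M2}
\end{align}
Here $C$ does not depend on $\theta$.

\emph{Step 1: If $r$ is active, then $N(r)\leq CS$.} If $r\geq\theta$, then $N(r)\leq C_\theta N(1)$. If $r<\theta$, we use \eqref{eq:M1} at the radius $r/\theta$, and then \eqref{eq:Nbound} with the radii $r\leq r/\theta$:
\[
N(r)\leq K_0M(r)+CS\leq CN(r/\theta)+C_\theta S\leq C\theta^{1/4}N(r)+C_\theta S.
\]
For a small $\theta=\theta(n)$ the first term on the right can be absorbed.

\emph{Step 2: Iteration.} Fix $\theta$ such that $C\theta^{1/2}\leq1/2$ in \eqref{eq:M2}. Then
\[
M(\theta r)\leq\tfrac12M(r)+CS\quad\text{for all }r\in[\rho,1].
\]
Indeed, for active radii this follows from Step 1 and \eqref{eq:doubling}. By induction, $M(\theta^k)\leq CS$ whenever $\theta^k\geq\rho$. One more use of \eqref{eq:doubling} gives $M(\rho)\leq CS$.
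\end{proof}

\subsection{Freezing the coefficients}\label{subsec:freeze}
From now on $w$ is as in Theorem \ref{thm:grad}. Let $L:=\lambda^{-1/2}$ and $r_*:=1/(8L)$. Fix $x_0\in B_{3/4}'$, a symmetric matrix $A_0$ with $\lambda I\leq A_0\leq\lambda^{-1}I$, and a vector $g_0$ with $|g_0|\leq1$. Write $A_0=TT^t$, where $T$ is upper triangular with positive diagonal. Then $T$ preserves both half spaces, and $B_{r/L}\subset TB_r\subset B_{Lr}$. Define
\begin{align*}
U(y)&:=w(x_0+Ty)+(T^{-1}g_0)_{n+1}\,y_{n+1},\\
G(y)&:=T^{-1}\big[(A-A_0)\nabla w+g-g_0\big](x_0+Ty).
\end{align*}
The field $T^{-1}(A\nabla w+g)(x_0+Ty)$ differs from $\nabla U+G$ by a constant horizontal vector, which does not contribute to the variational inequality. Hence $U$ satisfies \eqref{eq:vi} in the ball or half ball of radius $r_*$, with $(I,G)$ in place of $(A,g)$.

For the boundary problem let $u:=U$, $G^e:=G$, and $z:=0$, $G^o:=0$. For the interior problem let $P(y',y_{n+1}):=(y',-y_{n+1})$ and define on $B_{r_*}^+$
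\begin{align*}
u&:=\tfrac12(U+U\circ P),& G^e&:=\tfrac12(G+PG\circ P),\\
z&:=\tfrac12(U-U\circ P),& G^o&:=\tfrac12(G-PG\circ P).
\end{align*}
Testing with even functions shows that $u$ solves the boundary problem in $B_{r_*}^+$ with data $(I,G^e)$. Testing with odd functions shows that $\dv(\nabla z+G^o)=0$ in $B_{r_*}^+$, and $z=0$ on $B_{r_*}'$. The $\LL(B_r^+)$ norms of $G^e$ and $G^o$ are at most $C\gamma(r)$, where
\[
\gamma(r):=\|(A-A_0)\nabla w+g-g_0\|_{\LL(\Omega\cap(x_0+TB_r))}.
\]
The quantities $N,M,E,\eta$ now refer to this function $u$. We also set
\[
\Theta(u,r):=\inf_{\xi\in\R^{n+1}}\|\nabla u-\xi\|_{\LL(B_r^+)}.
\]

\begin{lem}[Comparison]\label{lem:comp}
Let $r\in(0,r_*]$ and $\theta\in(0,1)$.
\begin{itemize}
\item[(i)] There is $v\in\cS$ with $\|u_r-v\|_{W^{1,2}(B_1^+)}\leq Cr^{-1/2}\gamma(r)$. In particular, $\eta(r)\leq Cr^{-1/2}\gamma(r)$.
\item[(ii)] $\Theta(u,\theta r)\leq C\theta^{1/2}\Theta(u,r)+C_\theta\gamma(r)$ and $\Theta(z,\theta r)\leq C\theta\,\Theta(z,r)+C_\theta\gamma(r)$.
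\item[(iii)] For $\rho\leq r/8$ we have $\Theta(u,\rho)\leq C\rho^{1/2}\big(N(r)+\int_\rho^r\gamma(s)s^{-3/2}ds\big)$.
\end{itemize}
Here $C=C(n,\lambda)$.
\end{lem}

\begin{proof}
Let $v$ minimize the Dirichlet energy in $B_1^+$ among functions that are nonnegative on $B_1'$ and agree with $u_r$ on the spherical boundary. We test the inequalities for $u_r$ and $v$ with $v-u_r$ and $u_r-v$, and add them. This gives $\|\nabla(u_r-v)\|\leq r^{-1/2}\|G^e(r\cdot)\|$, and (i) follows from Poincar\'e's inequality.

In (ii) we may assume $\theta\leq1/4$. Lemma \ref{lem:affine}(iii) and Poincar\'e's inequality give
\[
\Theta(v,\theta)\leq C\theta^{1/2}\dist(v,\cA)\leq C\theta^{1/2}\Theta(v,1).
\]
Together with (i) this proves the estimate for $u$. For $z$ we argue in the same way with its harmonic replacement and Lemma \ref{lem:affine}(i).

For (iii) we take the function $v$ belonging to the radius $4\rho$. The first inequality of the last display, with $\theta=1/4$, gives
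\[
\rho^{-1/2}\Theta(u,\rho)\leq CM(4\rho)+C\rho^{-1/2}\gamma(4\rho).
\]
The last term is at most $C\int_{4\rho}^{8\rho}\gamma(s)s^{-3/2}ds$. The term $M(4\rho)$ is estimated by Proposition \ref{prop:key} for $u_r$ and by (i).
\end{proof}

To return to $w$, we define
\[
\Phi(x,r):=\inf_\xi\|\nabla w-\xi\|_{\LL(\Omega_r(x))},
\]
where $\xi$ ranges over the vector fields that are constant on each of the two half spaces. Then
\begin{equation}\label{eq:equiv}
C^{-1}\Phi(x_0,r/L)\leq\Theta(u,r)+\Theta(z,r)\leq C\Phi(x_0,Lr).
\end{equation}
If $B_s(y)\subset B_r(x)$ and $s$ is comparable to $r$, then $\Phi(y,s)\leq C\Phi(x,r)$ and $\omega_y(s)\leq C\omega_x(r)$. In particular, $\omega_x(r)\leq C\int_r^{2r}\omega_x(s)\frac{ds}s$.

For $x\in B_{3/4}'$ and $r\leq1/8$, Lemma \ref{lem:comp}(ii) and \eqref{eq:equiv} yield
\begin{equation}\label{eq:step}
\Phi(x,\theta r)\leq C\theta^{\beta}\Phi(x,r)+C_\theta\big\|(A-(A)_{x,r})\nabla w+g-(g)_{x,r}\big\|_{\LL(\Omega_r(x))}
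\end{equation}
with $\beta=1/2$. If $x\in\Omega\cap B_{3/4}$ and $r\leq\min\{|x_{n+1}|,1/8\}$, then $w$ solves a linear equation in $B_r(x)$. In this case the usual comparison with the constant coefficient equation gives \eqref{eq:step} with $\beta=1$.

\begin{lem}[Lipschitz bound]\label{lem:lip}
We have $|\nabla w|\leq C(n,\lambda,\varpi)$ almost everywhere in $\Omega\cap B_{3/4}$.
\end{lem}

\begin{proof}
Testing \eqref{eq:vi} with $-\zeta^2w$ for a cut-off function $\zeta$ gives $\|\nabla w\|_{L^2(\Omega\cap B_{7/8})}\leq C$. Summing the differences of dyadic means at Lebesgue points gives $|A-(A)_{x,r}|\leq C\varpi(4r)$ almost everywhere in $\Omega_r(x)$.

Fix $\theta\leq1/2$ with $C\theta^{1/2}\leq1/4$ in \eqref{eq:step}. Let $(x,r)$ be a pair of either kind for which \eqref{eq:step} holds, with $r\leq r_0$ for a small constant $r_0$. Let $\Phi_k:=\Phi(x,\theta^kr)$. Let $\xi_k$ be the corresponding minimizer, and let $|\xi_k|$ be its supremum on $\Omega_{\theta^kr}(x)$. Writing $\nabla w=(\nabla w-\xi_k)+\xi_k$ in the last term of \eqref{eq:step}, we get
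\[
\Phi_{k+1}\leq\big(\tfrac14+C\varpi(4r_0)\big)\Phi_k+C\omega_x(\theta^kr)(1+|\xi_k|),\qquad|\xi_{k+1}|\leq|\xi_k|+C\Phi_k.
\]
For small $r_0$ the first factor is at most $1/2$. Since $\sum_k\omega_x(\theta^kr)\leq C\varpi(2r_0)$, summation gives
\[
\sum_{j\leq k}\Phi_j+\max_{j\leq k}|\xi_j|\leq C(\Phi_0+|\xi_0|)+C\varpi(2r_0)\big(1+\max_{j\leq k}|\xi_j|\big).
\]
For small $r_0$ we can absorb the last maximum, and we obtain
\[
\sup_{s\leq r}\|\nabla w\|_{\LL(\Omega_s(x))}\leq C\big(1+\|\nabla w\|_{\LL(\Omega_r(x))}\big).
\]
With $r=r_0$, this bounds all these averages at points of $B_{3/4}'$. For $x\in\Omega\cap B_{3/4}$ with $x_{n+1}\neq0$ we take $r=\min\{|x_{n+1}|,r_0/2\}$. The right hand side is again bounded, because either $r=r_0/2$ or $B_r(x)\subset B_{2r}((x',0))$. Lebesgue's differentiation theorem concludes the proof.
\end{proof}

\subsection{The modulus of continuity of the gradient}\label{subsec:modulus}
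We now apply Lemma \ref{lem:comp}(iii), with the coefficients frozen at the smallest scale under consideration.

\begin{prop}[Excess decay]\label{prop:excess}
For $x\in\overline\Omega\cap B_{5/8}$ and $\rho\in(0,1/8]$,
\[
\Phi(x,\rho)\leq C\rho^{1/2}J(x,\rho),\qquad J(x,\rho):=1+\int_\rho^1\omega_x(s)s^{-3/2}ds.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:lip} we may assume $\rho\leq r_*/(8L)$. We abbreviate $J:=J(x,\rho)$.

\emph{Step 1: $x\in B_{5/8}'$.} We freeze at $x_0=x$ with $A_0=(A)_{x,\rho}$ and $g_0=(g)_{x,\rho}$. For $s\in[\rho,r_*]$, Lemma \ref{lem:lip} and a summation over dyadic means give $\gamma(s)\leq C\int_\rho^{2Ls}\omega_x(t)\frac{dt}t$. Hence, using Fubini's theorem for the second bound,
\[
\gamma(s)\leq Cs^{1/2}J\quad\text{for }s\in[\rho,r_*],\qquad\int_\rho^{r_*}\gamma(s)s^{-3/2}ds\leq CJ.
\]
As $N(r_*)\leq C$, Lemma \ref{lem:comp}(iii) yields $\Theta(u,L\rho)\leq C\rho^{1/2}J$.

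For a small fixed $\theta$, Lemma \ref{lem:comp}(ii) shows that $Z(s):=s^{-1/2}\Theta(z,s)$ satisfies
\begin{equation}\label{eq:Z}
Z(\theta s)\leq\tfrac12Z(s)+CJ
\end{equation}
for $s\in[\rho,r_*]$. Since $Z(r_*)\leq C$, iteration gives $Z(L\rho)\leq CJ$. Now \eqref{eq:equiv} proves the claim.

\emph{Step 2: $\delta:=|x_{n+1}|>0$.} Let $x_0:=(x',0)$. If $\rho\geq\delta$, then $\Phi(x,\rho)\leq C\Phi(x_0,2\rho)$. Moreover, $J(x_0,2\rho)\leq CJ$, because $\omega_{x_0}(s)\leq C\omega_x(2s)$ for $s\geq\delta$ and $\omega_x$ is bounded. So the claim follows from Step 1.

If $\rho<\delta$, let $s_0:=\min\{\delta,1/8\}$ and $Z(s):=s^{-1/2}\Phi(x,s)$. We already know that $Z(s_0)\leq CJ$. For $s\in[\rho,s_0]$ we have $\omega_x(s)\leq Cs^{1/2}J$. So \eqref{eq:step} with $\beta=1$ and Lemma \ref{lem:lip} give \eqref{eq:Z} for these $s$. Iteration yields $Z(\rho)\leq CJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
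Let $x,y\in B_{1/2}^+$ be Lebesgue points of $\nabla w$; the lower half ball is treated in the same way. By Lemma \ref{lem:lip} we may assume $r=|x-y|\leq1/16$. Let $\xi(x,s)$ be the mean of $\nabla w$ over $B_s(x)\cap B_1^+$. Then
\[
|\xi(x,s)-\xi(x,s/2)|\leq C\Phi(x,s),\qquad|\xi(x,r)-\xi(y,r)|\leq C\Phi(x,2r).
\]
Proposition \ref{prop:excess} gives
\[
\sum_{k\geq-1}\Phi(x,2^{-k}r)\leq Cr^{1/2}+C\int_0^1\min\{r,s\}^{1/2}\,\omega_x(s)s^{-3/2}ds=C\sigma_x(r),
\]
and the same bound holds at $y$. This proves the estimate at Lebesgue points. Since $\sigma_x(r)\leq r^{1/2}+\varpi(r^{1/2})+r^{1/4}\varpi(1)$, the gradient has a uniformly continuous representative. For this representative every point is a Lebesgue point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (i) follows from $\omega_x\leq C\omega$ and $\sigma(r)\geq\sigma(1)r^{1/2}$. The assumption of (ii) implies \eqref{D} and $\sigma_x(r)\leq Cr^{1/2}$.

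It remains to consider $F:=|\nabla A|+|\nabla g|\in L^{p,1}$ with $p=2(n+1)$. Let $F^*$ be its decreasing rearrangement. Poincar\'e's inequality on the convex set $\Omega_s(x)$ and the embedding $L^{2,1}\subset L^2$ give
\[
\omega_x(s)\leq Cs\,t^{-1/2}\int_0^tF^*(a)a^{-1/2}da,\qquad t:=|B_s|.
\]
Since $p>2$, Fubini's theorem yields $\int_0^1\omega_x(s)s^{-3/2}ds\leq C\int_0^\infty F^*(a)a^{1/p}\frac{da}a<\infty$.
\end{proof}

\section{Free Boundary Regularity}\label{sec:fb}

In this section we prove Theorem \ref{thm:fb}. We first find the exact rate at which the rescalings $u_r$ approach a nonzero element of $\cE$ (Proposition \ref{prop:conv}). We then compare the limits at nearby free boundary points.

\subsection{The rate of convergence}
We begin with a quantitative form of the linearization.

\begin{lem}[Linearization error]\label{lem:linerr}
There is $\eps_0(n)>0$ with the following property. If $v\in\cS_2$ and $\eps:=\|v-h\|_{L^2(B_2^+)}\leq\eps_0$, then there is a solution $\psi\in W^{1,2}(B_1^+)$ of \eqref{eq:lin} with $|v-h-\psi|\leq C\eps^{4/3}$ in $B_1^+$.
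\end{lem}

\begin{proof}
We reflect evenly, and set $V:=v-h$ and $\Lambda_a:=\{x_{n+1}=0,\ x_n\leq a\}$. On $\{V>0\}$ the function $v$ is harmonic and $h$ is superharmonic. On $\{V<0\}$ the roles are reversed. So $|V|$ is subharmonic, and $|V|\leq C\eps$ in $B_{7/4}$. Interpolation with (F1) gives $|\nabla V|\leq C\eps^{1/3}$ in $B_{7/4}^+$.

Let $t:=C_1\eps^{2/3}\leq1$ with $C_1$ large. On $B_{7/4}'$ we then have $v>0$ where $x_n>t$, and $\p_{n+1}v<0$ where $x_n<-t$. Therefore, inside $B_{7/4}$, the function $V$ is harmonic off $\Lambda_t$ and vanishes on $\Lambda_{-t}$.

The function $b(x):=h_*(x+te_n)$ is harmonic off $\Lambda_{-t}$ and satisfies $b\geq c|x_{n+1}|$ in $B_2$. For $\bar x\in\overline{B_1'}$ and $C_2$ large,
\[
|x'-\bar x'|^2-nx_{n+1}^2+C_2b(x)
\]
is thus harmonic off $\Lambda_{-t}$ and at least $|x-\bar x|^2$ in $B_2$. We compare $C\eps$ times this function with $|V|$ in $B_{1/2}(\bar x)\setminus\Lambda_{-t}$ and evaluate at $x'=\bar x'$. Since also $b\geq c/2$ where $|x_{n+1}|\geq1/2$, we obtain
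\[
|V|\leq C_3\eps b\quad\text{in }\overline{B_1}.
\]

On $\Lambda_t$ we have $C_3\eps b\leq\beta:=C_3\eps(2t)^{1/2}$. So the Lipschitz function $V^\sharp:=\operatorname{sgn}(V)(|V|-\beta)_+$ vanishes on $\Lambda_t\cap\overline{B_1}$. Let $\psi$ be harmonic in $B_1\setminus\Lambda_0$ with $\psi-V^\sharp\in W^{1,2}_0(B_1\setminus\Lambda_0)$. Then $\psi$ is even and solves \eqref{eq:lin}, and $|\psi|\leq C_3\eps b$ by the maximum principle. The difference $V-\psi$ is harmonic in $B_1\setminus\Lambda_t$, and $|V-\psi|\leq2\beta$ on the boundary of this set. Hence $|V-\psi|\leq2\beta\leq C\eps^{4/3}$ in $B_1$.
\end{proof}

\begin{prop}[Convergence rate]\label{prop:conv}
Let $u\in L^2(B_1^+)$ satisfy $\sup_{r\leq1}N(r)<\infty$ and $\int_0^1\eta(s)\frac{ds}s<\infty$. Then there is $p\in\cE$ such that, for all $\mu\in(0,1/2)$ and $r\in(0,1]$,
\begin{equation}\label{eq:rate}
\|u_r-p\|\leq C(n,\mu)\Big(r^\mu N(1)+\int_0^1\min\{1,(r/s)^\mu\}\,\eta(s)\frac{ds}s\Big).
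\end{equation}
Moreover, there is $\eps_*(n)>0$ such that \eqref{eq:rate} also holds with $\mu=1$, provided that $p\neq0$ and $\|u_r-p\|\leq\eps_*\|p\|$ for all $r\in(0,1]$.
\end{prop}

\begin{proof}
\emph{Step 1: $\mu<1/2$.} We let $\rho\rightarrow0$ in Lemma \ref{lem:weighted} and integrate. This bounds $E(r)+\int_0^rE(t)\frac{dt}t$ by the right hand side of \eqref{eq:rate}. By \eqref{eq:chain}, $\pi(r)$ converges to some $p\in\cE$ as $r\rightarrow0$, and \eqref{eq:rate} follows.

\emph{Step 2: A discrete convexity inequality.} For the second statement we normalize $\|p\|=1$. Then $\eta\leq E\leq\eps_*$, and $N(r)$ and $\|\pi(r)\|$ lie in $[1/2,2]$. Let $E_k:=E(2^{-k})$ and $\eta_k:=\eta(2^{-k})$. We claim that
\begin{equation}\label{eq:convex}
\tfrac52E_k-E_{k-1}-E_{k+1}\leq C\delta_k,\qquad\delta_k:=\eta_{k-2}+E_{k-2}^{4/3},\qquad k\geq2.
\end{equation}
After a rotation and a multiplication by a constant comparable to one, we may assume $\pi(2^{2-k})=h$. Let $\tilde u:=u_{2^{1-k}}$. There is $v\in\cS_2$ with $\|\tilde u-v\|_{L^2(B_2^+)}\leq C\eta_{k-2}$, and then $\|v-h\|_{L^2(B_2^+)}\leq CE_{k-2}$. Lemma \ref{lem:linerr} provides a solution $\psi=\sum_jq_j$ of \eqref{eq:lin} with
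\[
\|\tilde u-h-\psi\|\leq C\delta_k,\qquad\|\psi\|\leq CE_{k-2}.
\]
Let $Y(s):=\sum_{j\neq1}s^{j-1}q_j$, so that $\dist(\psi_s,\cT)=\|Y(s)\|$. By \eqref{eq:tangent},
\[
\big|\dist(\tilde u_s,\cE)-\|Y(s)\|\big|\leq C\delta_k\quad\text{for }s\in\{1,\tfrac12,\tfrac14\}.
\]
Since $2^{j-1}+2^{1-j}\geq5/2$ for $j\neq1$, orthogonality gives
\[
\tfrac52\|Y(\tfrac12)\|\leq\|Y(1)+Y(\tfrac14)\|\leq\|Y(1)\|+\|Y(\tfrac14)\|.
\]
This proves \eqref{eq:convex}.

\emph{Step 3: Conclusion.} The difference operator in \eqref{eq:convex} annihilates $2^{-k}$ and has the fundamental solution $\frac232^{-|k|}$. Hence the bounded sequence
\[
D_k:=E_k-2^{1-k}E_1-\tfrac23C\sum_{j\geq2}2^{-|k-j|}\delta_j
\]
satisfies $D_1\leq0$ and $D_k\leq\frac25(D_{k-1}+D_{k+1})$ for $k\geq2$. Taking the supremum shows that $D_k\leq0$ for all $k\geq1$. With $a_0:=1$ and $a_j:=\eta_j\leq1$ for $j\geq1$, we infer
\begin{equation}\label{eq:green}
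E_k\leq C\sum_{j\geq0}2^{-|k-j|}\big(a_j+E_j^{4/3}\big),\qquad k\geq0.
\end{equation}

To remove the nonlinear term, let $X_i:=\sup_k2^{-\frac78|k-i|}E_k$. By \eqref{eq:green},
\[
X_i\leq C\sup_j2^{-\frac78|j-i|}a_j+C\eps_*^{1/3}X_i.
\]
For small $\eps_*$ the last term can be absorbed. Therefore $E_i^{4/3}\leq X_i^{4/3}\leq C\sum_j2^{-\frac76|j-i|}a_j$. Since $7/6>1$, inserting this into \eqref{eq:green} gives $E_k\leq C\sum_j2^{-|k-j|}a_j$. Finally, for $r\in(2^{-l-1},2^{-l}]$, \eqref{eq:chain} yields
\[
\|u_r-p\|\leq C\sum_{k\geq l}E_k\leq C\sum_{j\geq0}\min\{1,2^{j-l}\}\,a_j.
\]
By \eqref{eq:doubling}, this is \eqref{eq:rate} with $\mu=1$.
\end{proof}

\subsection{The regular set}
Let $w$ be as in Theorem \ref{thm:fb}. After a translation, a dilation and a normalization, we may assume that \eqref{eq:norm} holds and that the free boundary point under consideration is the origin. For $x_0\in\Gamma_w\cap B_{1/4}'$ we define $u,z,G^e,\gamma$ as in Section \ref{subsec:freeze}, with $A_0=A(x_0)$ and $g_0=g(x_0)$. Constants may now depend on $w$ and the data, but not on $x_0$.

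By Theorem \ref{thm:grad}, $\nabla u$ and $G^e$ are continuous on $\overline{B_{r_*}^+}$, and $G^e(0)=0$. Where $u>0$, variations of both signs are admissible, so
\begin{equation}\label{eq:natural}
\p_{n+1}u+G^e_{n+1}=0\quad\text{on }B_{r_*}'\cap\{u>0\}.
\end{equation}
The origin lies in the closure of this set and is a minimum point of $u$ on $B_{r_*}'$. Hence $u(0)=0$ and $\nabla u(0)=0$. We put
\[
\eta_*(r):=r^{-1/2}\omega(r)\ \text{ in case (i)},\qquad\eta_*(r):=\omega(r)\ \text{ in case (ii)}.
\]

\begin{lem}[Optimal growth]\label{lem:growth}
For $r\leq r_1:=r_*/2$ the functions $u_r$ are bounded in $C^1(\overline{B_1^+})$ and have equicontinuous gradients. Moreover, $\gamma(r)+\sup_{B_r^+}|G^e|\leq Cr^{1/2}\eta_*(r)$.
\end{lem}

\begin{proof}
In case (i) this follows from Corollary \ref{cor:main}(ii).

In case (ii) we have $u=w(x_0+T\cdot)$. So $\gamma(s)\leq C\omega(s)Q(s)$, where $Q(s):=\|\nabla u\|_{\LL(B_s^+)}$. Let $r_0\leq r_*$ and $r\leq r_0/8$. Since $\nabla u(0)=0$, Lemma \ref{lem:comp}(iii) gives
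\[
Q(r)\leq C\sum_{k\geq0}\Theta(u,2^{-k}r)\leq Cr^{1/2}N(r_0)+C\int_0^{r_0}\min\{1,(r/s)^{1/2}\}\,\omega(s)Q(s)\frac{ds}s,
\]
with $C$ independent of $r_0$. For $\eps>0$ the number $X_\eps:=\sup_{s\leq r_0}(s+\eps)^{-1/2}Q(s)$ is finite. Since $\min\{1,(r/s)^{1/2}\}(s+\eps)^{1/2}\leq(r+\eps)^{1/2}$, we get
\[
X_\eps\leq C_{r_0}+CX_\eps\int_0^{r_0}\omega(s)\frac{ds}s.
\]
We fix $r_0$ so small that the last term can be absorbed, and let $\eps\rightarrow0$. This shows that $Q(r)\leq Cr^{1/2}$ for $r\leq r_*$. As $u(0)=0$, Poincar\'e's inequality and a summation over dyadic means give $N(r)\leq C$.

The function $u_{2r}$ solves the boundary problem with $g=0$ and the coefficients $T^{-1}A(x_0+2rT\cdot)T^{-t}$, which are bounded in $C^{0,\omega}$. Theorem \ref{thm:grad} therefore gives the assertions about $u_r$. In particular $|\nabla u|\leq Cr^{1/2}$ in $B_r^+$, which gives the bounds on $\gamma$ and $G^e$.
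\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fb}]
For $\mu\in(0,1]$ let
\[
\tau_\mu(r):=\int_0^1\min\{1,(r/s)^\mu\}\,\eta_*(s)\frac{ds}s.
\]
This function is nondecreasing and tends to zero with $r$. It satisfies $\tau_\mu(2r)\leq2\tau_\mu(r)$, and $r^\mu+\eta_*(r)\leq C\tau_\mu(r)$ for $r\leq1$. In case (ii), $\tau_1=\tau$. In case (i), concavity gives
\[
r\int_r^1\omega(s)s^{-5/2}ds\leq2r^{-1/2}\omega(r)\leq\tau(r),
\]
so $\tau_1\leq2\tau$.

\emph{Step 1: Expansion on the thin space.} By Lemmas \ref{lem:comp}(i) and \ref{lem:growth}, $N$ is bounded and $\eta\leq C\eta_*$ on $(0,r_1]$. Proposition \ref{prop:conv}, applied to $u_{r_1}$, gives $p=p(x_0)\in\cE$ with
\begin{equation}\label{eq:exp}
\|u_r-p\|\leq C\tau_\mu(r)\quad\text{for }r\leq r_1
\end{equation}
and every $\mu<1/2$. By Lemma \ref{lem:growth}, $u_r\rightarrow p$ also in $C^1(\overline{B_1^+})$. Thus $x_0$ is regular if and only if $p\neq0$.

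Let $v$ be as in Lemma \ref{lem:comp}(i). Applying \eqref{eq:cacc} to $v-p$ and taking traces, we get
\[
\|u_r-p\|_{L^2(B_{1/2}')}\leq C\big(\|u_r-p\|+\eta_*(r)\big).
\]
On the thin space, $u=w(x_0+T\cdot)$. We identify this space with $\R^n$. It follows that there is $\nu(x_0)\in\R^n$, with $|\nu(x_0)|^{3/2}$ comparable to $\|p\|\leq C$, such that for $r\leq r_1/(2L)$
\begin{equation}\label{eq:trace}
\big\|w(x)-\big(\nu(x_0)\cdot(x-x_0)\big)_+^{3/2}\big\|_{\LL(B_r'(x_0))}\leq Cr^{3/2}\tau_\mu(r).
\end{equation}

\emph{Step 2: Comparing two points.} Assume now that the origin is regular, and let $c_0:=|\nu(0)|/2>0$. Let $x_0,x_1\in\Gamma_w\cap B_{1/4}'$, where $|\nu(x_0)|\geq c_0$ and $r:=|x_0-x_1|$ is small. We claim that, if \eqref{eq:trace} holds at both points for some $\mu\in(0,1]$, then
\begin{equation}\label{eq:twopoint}
|\nu(x_0)-\nu(x_1)|+\frac{|\nu(x_1)\cdot(x_1-x_0)|}{r}\leq C\tau_\mu(r).
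\end{equation}
Let $\ell_0(y):=\nu(x_0)\cdot y$ and $\ell_1(y):=\nu(x_1)\cdot(y-(x_1-x_0)/r)$. Since $B_r'(x_0)\subset B_{2r}'(x_1)$, \eqref{eq:trace} gives
\[
\|(\ell_0)_+^{3/2}-(\ell_1)_+^{3/2}\|_{L^2(B_1')}\leq C\tau_\mu(r).
\]
There is a ball $B^*\subset B_1'$ of radius $1/4$ on which $\ell_0\geq c_0/2$. As $|a^{3/2}-b^{3/2}|\geq a^{1/2}|a-b|$ for $a,b\geq0$, we obtain $\|\ell_0-(\ell_1)_+\|_{L^2(B^*)}\leq C\tau_\mu(r)$. The function $\ell_0-(\ell_1)_+$ has a bounded Lipschitz constant, so it is uniformly small on $B^*$ when $r$ is small. Hence $\ell_1>0$ on $B^*$, and $\|\ell_0-\ell_1\|_{L^2(B^*)}\leq C\tau_\mu(r)$. This is \eqref{eq:twopoint}.

\emph{Step 3: Openness and the sharp rate.} We apply \eqref{eq:twopoint} with $x_0=0$ and $\mu=1/4$. It shows that $|\nu|\geq c_0$ at all free boundary points near the origin, so these points are regular. By \eqref{eq:exp} with $\mu=1/4$, there is a single radius $r_2>0$ such that $\|u_r-p\|\leq\eps_*\|p\|$ for $r\leq r_2$ at all of them. Proposition \ref{prop:conv}, applied to $u_{r_2}$, now gives \eqref{eq:exp} with $\mu=1$. Hence \eqref{eq:trace} and \eqref{eq:twopoint} hold with $\mu=1$ near the origin.

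\emph{Step 4: The graph.} Rotate so that $\nu(0)$ is a positive multiple of $e_n$. For small $\delta$, consider the cylinder $\{|x''|<\delta,\ |x_n|\leq\delta\}$ in the thin space. We use the $C^1$ convergence $u_r\rightarrow p$ for $x_0=0$. It shows that $w>0$ on the top of the cylinder. At the points that correspond to the bottom it gives $\p_{n+1}u\leq-c\delta^{1/2}$, while $|G^e|=o(\delta^{1/2})$ by Lemma \ref{lem:growth}. By \eqref{eq:natural}, $w=0$ on the bottom. So every segment from bottom to top meets $\Gamma_w$.

By \eqref{eq:twopoint}, any two free boundary points in the cylinder satisfy $|(x_1-x_0)\cdot e_n|\leq\frac12|x_1-x_0|$ if $\delta$ is small. Thus, in the cylinder, $\Gamma_w$ is the graph of a Lipschitz function $f$ on $\{|x''|<\delta\}$. The bound on the second term in \eqref{eq:twopoint} shows that $f$ is differentiable, with $\p_if=-\nu_i/\nu_n$. The bound on the first term gives the modulus $C\tau$.
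\end{proof}

\begin{rmk}[Points that are not regular]\label{rmk:regular}
Consider case (i) with $\omega(r)=r^\alpha$ and $\alpha\in(1/2,1)$. If $x_0\in\Gamma_w$ is not regular, then $p=0$, and \eqref{eq:exp} with $\mu\in(\alpha-\frac12,\frac12)$ gives $\|u_r\|\leq Cr^{\alpha-1/2}$. Iterating Lemma \ref{lem:comp}(ii) gives $\Theta(z,r)\leq Cr^\alpha$. Hence
\[
\|w-\p_{n+1}w(x_0)x_{n+1}\|_{\LL(\Omega_r(x_0))}\leq Cr^{1+\alpha}.
\]
So the points with vanishing order less than $1+\alpha$, which are the ones considered in \cite[Theorem 2]{RS17}, are regular.
\end{rmk}

\section{Sharpness}\label{sec:ex}

In this section we prove Theorem \ref{thm:sharp}. We use three elementary observations.

First, for a positive function $\beta$ we write $F=\cO(\beta)$ if $F$ is locally Lipschitz away from the origin and $|F(x)|+|x||\nabla F(x)|\leq C\beta(|x|)$. If $F=\cO(\omega)$, then $F\in C^{0,\omega}$. Indeed, for $|x-y|\geq|x|/2$ this follows from the bound on $|F|$. For $|x-y|<|x|/2$ it follows from the bound on $|\nabla F|$, since $\omega(r)/r$ is nonincreasing.

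Second, let $w\in W^{1,2}(\Omega)$ be nonnegative on $B_1'$. Then $w$ is a solution if the left hand side of \eqref{eq:vi} equals $\int_{B_1'}\kappa\va$ for a bounded function $\kappa\geq0$ with $\kappa w=0$.

Third, let $n=2$ and suppose that
\begin{equation}\label{eq:spiral}
\Gamma_w=\{0\}\cup\{\pm r(\cos\vartheta(r),\sin\vartheta(r),0):0<r<1\}
\end{equation}
with $\vartheta$ continuous and monotone. If $\vartheta$ is unbounded near $0$, then $\Gamma_w$ winds infinitely often around the origin. If $\Gamma_w$ is the graph of a $C^1$ function $f$ near the origin, the mean value theorem gives $\osc_{[-r,r]}f'\geq|\vartheta(r)-\vartheta(0+)|$ for small $r$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
We use polar coordinates $(r,\theta)$ with $|\theta|\leq\pi$. Let $q=r^kY(\theta)$ be one of the functions $h=r^{3/2}\cos(3\theta/2)$ and $x_2=r\sin\theta$. Define
\[
\psi_k(r):=\int_r^1\frac{\omega(s)}{s^k}ds,\qquad g_k:=\Big(\omega(r)+\frac kr\int_0^r\omega(s)ds\Big)Y(\theta)\frac xr.
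\]
Then $g_k=\cO(\omega)$, and
\[
\nabla(\psi_kq)+g_k=\psi_k\nabla q+\Big(\frac kr\int_0^r\omega(s)ds\Big)Y\frac xr.
\]
The divergence of this field is $\psi_k\Delta q-k\omega Y/r+k\omega Y/r=\psi_k\Delta q$. The origin carries no mass, because the field grows at most logarithmically there. Also, $\Delta h$ is the measure on $B_1'$ with density $-3(x_1)_-^{1/2}$. Hence
\[
w:=\psi_{3/2}\,h+\psi_1\,x_2
\]
is a solution with $A=I$ and $g=g_{3/2}+g_1$. On the positive axis,
\[
\nabla w(re_1)=\big(\tfrac32a-\omega(r),\ \psi_1(r)\big),\qquad a:=r^{1/2}\psi_{3/2}(r).
\]
This is unbounded if $\omega$ is not Dini. Otherwise $\nabla w(0)=(0,\psi_1(0))$, and $b:=\psi_1(0)-\psi_1(r)\geq\omega(r)$ by concavity. Therefore
\[
\sigma(r)=a+b\leq|\tfrac32a-\omega(r)|+2b\leq3|\nabla w(re_1)-\nabla w(0)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
\emph{Step 1: The function $w$.} Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,0.6]$ and $\chi=0$ on $[0.9,\infty)$. For a small $\eps>0$ put
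\[
\eps_k:=\eps\min\{1,2^{k/2}\omega(2^{-k})\},\qquad\vartheta(r):=\sum_{k\geq0}\eps_k\chi(2^kr).
\]
If \eqref{Dh} fails, then $\vartheta$ is unbounded. Otherwise, for small $r$,
\[
\vartheta(0+)-\vartheta(r)\geq\sum_{2^{-k}\leq r}\eps_k\geq c\int_0^r\omega(s)s^{-3/2}ds.
\]
We regard $h(s,t)=\Ree(s+i|t|)^{3/2}$ as a function of two variables and define
\[
\varrho_0:=x_2\cos\vartheta(|x|)-x_1\sin\vartheta(|x|),\qquad\varrho:=\varrho_0/|\nabla\varrho_0|,\qquad w:=h(\varrho,x_3).
\]
For small $\eps$ we have $1/2\leq|\nabla\varrho_0|\leq2$. So \eqref{eq:spiral} holds and the origin is regular. Since $\varrho$ is even in $x_3$, the distribution $\Delta w$ is the sum of the measure on $B_1'$ with density $-3\varrho_-^{1/2}$ and the function
\[
F=\p_sh\,\Delta\varrho+\p_s^2h\,(|\nabla\varrho|^2-1)+2\p_s\p_th\,\p_3\varrho.
\]
It remains to find $g=\cO(\omega)$ with $\dv g=-F$.

\emph{Step 2: One annulus.} After a dilation by $2^k$ and a rotation, the restriction of $\varrho$ to $\{2^{-k-1}\leq|x|\leq2^{-k}\}$ becomes a smooth function on $\{1/2\leq|x|\leq1\}$, which we again call $\varrho$. It differs from $x_2$ by at most $C\eps_k$ in $C^4$. For $|x|\leq0.6$ and for $|x|\geq0.9$ it is linear with a horizontal unit gradient.

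By construction, $|\nabla\varrho|=1$ on $\{\varrho=0\}$ and $\p_3\varrho=0$ on $\{x_3=0\}$. So $|\nabla\varrho|^2-1=b_1\varrho$ and $\p_3\varrho=b_2x_3$ with $\|b_i\|_{C^1}\leq C\eps_k$. The functions $\p_sh$, $s\,\p_s^2h$ and $t\,\p_s\p_th$ are $1/2$-homogeneous and Lipschitz on the unit circle, hence of class $C^{0,1/2}$. It follows that
\[
F(x)=\sum_{k\geq0}2^{k/2}F_k(2^kx),\qquad\|F_k\|_{C^{0,1/2}(\R^3)}\leq C\eps_k,
\]
where each $F_k$ is supported in $\{0.6\leq|x|\leq0.9\}$.

\emph{Step 3: The field $g$.} Let $\tilde g_k$ be the gradient of the Newtonian potential, with $\dv\tilde g_k=-F_k$. Schauder estimates give
\[
|\tilde g_k|+(1+|x|)|\nabla\tilde g_k|\leq C\eps_k(1+|x|)^{-2}.
\]
In $B_{0.6}$ this field is harmonic and divergence free. So $\tilde g_k=\curl W_k$ in $B_{1/2}$, with $\|W_k\|_{C^2(B_{1/2})}\leq C\eps_k$. Let $g_k:=\tilde g_k-\curl(\zeta W_k)$, where $\zeta\in C_0^\infty(B_{1/2})$ equals one on $B_{1/4}$. Then $g_k$ has the same divergence and the same bounds as $\tilde g_k$, and it vanishes in $B_{1/4}$. Set
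\[
g(x):=\sum_{k\geq0}2^{-k/2}g_k(2^kx).
\]
Then $\dv g=-F$, and
\[
|g(x)|+|x||\nabla g(x)|\leq C\sum_{2^{-k}\leq4|x|}\omega(2^{-k})(2^k|x|)^{-2}\leq C\omega(|x|).\qedhere
\]
\end{proof}

\begin{rmk}
Let $\omega(r)=r^\alpha$ with $\alpha\in(0,1)$. Solving $\Delta\phi=\dv g$ with $\phi\in C^{1,\alpha}_{loc}$ turns the two examples above into solutions $w+\phi$ for the Laplacian with the obstacle $\phi$.

Moreover, the second example solves the Signorini problem in $B_1^+$ with $\Delta w=F$ and $|F|\leq C|x|^{\alpha-1}$. Thus $F\in L^p$ whenever $\alpha>1-3/p$. For $n=2$ and $p>6$, the exponent $\frac12-\frac3p$ in \cite[Theorem 2(i)]{KRSb} therefore cannot be increased. This confirms, in that range, the optimality conjectured in \cite{KRSb}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Let $\tilde w$ solve the boundary problem with coefficients $B$ and $g=0$, and let $\Psi$ be a bi-Lipschitz map of $B_1$ onto itself that preserves $B_1^\pm$. Then $w:=\tilde w\circ\Psi^{-1}$ solves the boundary problem with $g=0$ and
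\begin{equation}\label{eq:push}
A\circ\Psi=D\Psi\,B\,D\Psi^t/\det D\Psi.
\end{equation}

\emph{Step 1: The first solution.} Let $\tilde w=h$, $B=I$ and $\vartheta(r):=\int_r^1\omega(s)\frac{ds}s$. Let $\Psi$ rotate the sphere $\{|y|=r\}$ about $e_3$ by the angle $\vartheta(r)$, so that \eqref{eq:spiral} holds. The differential of $\Psi^{-1}$ at $x$ is a rotation times $I+Q$, where
\[
Q:=\omega(|x|)|x|^{-2}(e_3\times x)\otimes x=\cO(\omega),\qquad Q^2=0.
\]
Hence $A=(I-Q)(I-Q)^t\in C^{0,\omega}$. Since $\sup_{B_r'}w=r^{3/2}$, the origin is regular. The claims about the first solution follow.

\emph{Step 2: The change of variables for the second solution.} We replace $\omega$ by a smooth average of $\omega(tr)$ over $t\in(1/2,1)$. This changes it by at most a factor two and ensures $r^j|\omega^{(j)}|\leq C_j\omega$. For a small $\eps>0$ let
\[
K(r):=\eps\int_r^1\frac{\omega(s)}{s^2}ds.
\]
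For $s\in[r,1]$ we have $\omega(s)^2\leq\omega(1)\omega(r)s/r$, and so $rK(r)\leq C\eps\,\omega(r)^{1/2}$. Thus $K(|y|)y_i=\cO(\eps\omega^{1/2})$, and a product of two such terms is $\cO(\omega)$. We define
\[
\Psi(y):=y+K(|y|)Z(y),\qquad Z(y):=2y_2y-|y|^2e_2,\qquad m(y):=1+K(|y|)y_2.
\]
The map $\Psi$ satisfies $|D\Psi-I|\leq C\eps$, is the identity on $\p B_1$, and preserves $B_1^\pm$. Moreover, $D\Psi=I+K\,DZ+\cO(\omega)$ and $DZ+DZ^t=4y_2I$. Hence
\[
D\Psi D\Psi^t=(1+4Ky_2)I+\cO(\omega),\qquad\det D\Psi=1+6Ky_2+\cO(\omega).
\]
If $B=m^2I+\cO(\omega)$, then \eqref{eq:push} therefore gives $A\circ\Psi=I+\cO(\omega)$, and $A\in C^{0,\omega}$.

\emph{Step 3: The second solution.} We construct such a $B$ for $\tilde w:=h/m$. Let $r:=|y|$, $\delta:=|(y_2,y_3)|$ and $\xi:=\nabla\tilde w$. For small $\eps$ we have $|\xi|\geq c\delta^{1/2}$ and $|\nabla\xi|\leq C\delta^{-1/2}$ in $B_1^+$. The field $m^2\xi=m\nabla h-h\nabla m$ has divergence $-h\Delta m$ in $B_1^+$, where
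\[
\Delta m=(K''+4K'/r)y_2=\cO(\eps\omega r^{-2}).
\]
Let
\[
a(y):=\int_0^1t^{7/2}(\Delta m)(ty)\,dt=\cO(\eps\omega r^{-2}),\qquad X:=a\,h\,y.
\]
Since $y\cdot\nabla h=\frac32h$, we get $\dv X=(y\cdot\nabla a+\frac92a)h=h\Delta m$. Also $|X|+\delta|\nabla X|\leq C\eps\omega(r)r^{-1}\delta^{3/2}$. Consequently the symmetric matrix
\[
B:=m^2I+|\xi|^{-2}\big(X\otimes\xi+\xi\otimes X-(X\cdot\xi)I\big)
\]
equals $m^2I+\cO(\eps\omega)$ and is uniformly elliptic. The field $B\xi=m^2\xi+X$ is divergence free in $B_1^+$, and its last component on $B_1'$ is $m\,\p_3h$. So $\tilde w$ solves the boundary problem with coefficients $B$.

The origin is a regular point of $w=\tilde w\circ\Psi^{-1}$. The free boundary is the image of the $y_1$-axis, which is the graph of $f(t)=-K(|t|)t^2$. As $f'(0)=0$, the mean value theorem gives $\osc_{[-r,r]}f'\geq rK(r)$.
\end{proof}

\section{Appendix}

We recall the proof of Lemma \ref{lem:class}, following \cite[Lemma 6.2]{An16} and the appendix of \cite{RS17}.

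\begin{proof}[Proof of Lemma \ref{lem:class}]
\emph{Step 1: Expansion.} Consider the Laplacian on the upper half sphere, with the Dirichlet condition on the part $\{x_n<0\}$ of the equator and the Neumann condition on the rest. It has an orthonormal basis of eigenfunctions with positive eigenvalues. Each eigenfunction extends to a homogeneous solution of \eqref{eq:lin} of positive degree. We expand the trace of $\psi$ in this basis and use the uniqueness of weak solutions. This writes $\psi$ as a sum of homogeneous solutions of positive degrees, and those of different degrees are orthogonal on every half sphere. In particular, every nonzero homogeneous $W^{1,2}$ solution has positive degree.

\emph{Step 2: The degrees.} In polar coordinates one sees that a homogeneous solution depending only on $(x_n,x_{n+1})$ is a multiple of $\Ree(x_n+ix_{n+1})^{j+1/2}$ for an integer $j\geq0$. Let $q\neq0$ be a $\kappa$-homogeneous solution. By difference quotients, each $\p_iq$ with $i<n$ is again a $W^{1,2}$ solution, of degree $\kappa-1$. Since degrees are positive, some derivative $D^\beta_{x''}q$ with $|\beta|\geq0$ is nonzero and independent of $x''$. Hence $\kappa-\frac12$ is a nonnegative integer.

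If $\kappa=1/2$, then $q$ is a multiple of $h_*$. If $\kappa=3/2$, then $\p_iq=a_ih_*$ for $i<n$, and $q-\sum_{i<n}a_ix_ih_*$ is a multiple of $h$. So $q\in\cT$. Conversely, every element of $\cT$ solves \eqref{eq:lin}.
\end{proof}

\end{document}
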